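# Stability threshold of vortex solitons in a weak photorefractive lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability boundary of four-lobe vortex solitons in a photorefractive optical lattice is determined analytically in the high-voltage limit, for the full continuous model. An explicit critical lattice intensity is obtained. It is proved that, in weak lattices, the vortex is linearly stable above this value and suffers an oscillatory instability below it, apart from a transition layer of exponentially small relative width. The unstable eigenvalues are found in closed form. The result holds uniformly from moderate to strongly saturated intensities, so it locates both edges of the stability window. The threshold lattice intensity obeys $\ln I_{0,c}\sim-\pi\sqrt{E_0}$ for off-site vortices and $\ln I_{0,c}\sim-\pi\sqrt{2E_0}$ for on-site vortices, where $E_0$ is the applied voltage.

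---

Bright vortex rings break up in a uniform saturable medium [1]. A periodic lattice can prevent the breakup by holding the light in four lobes whose phases advance in steps of $\pi/2$. Such lattice vortices were predicted for Kerr media [2] and observed in photorefractive crystals [3]. Yang [4] computed their stability in the photorefractive model. He found that off-site vortices are stable in a window of peak intensities, with an oscillatory instability at each edge. The window opens only above a threshold lattice intensity, which is about $0.7$ at voltage $E_0=8$ and $0.44$ at $E_0=10$. Many further vortex families were later computed [5].

What sets this threshold? The analytical stability theory of lattice vortices was developed for discrete models near the anti-continuum limit [6], and extended to saturable nonlinearity and longer-range coupling [7]. These models describe deep lattices, in which the lobes cannot move. They therefore do not tell how weak the lattice may be. To our knowledge, the threshold and the window edges in the continuous model have been obtained only numerically.

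In this paper, we derive the stability boundary at high voltage, and prove both stability on one side of it and instability on the other. The mechanism is a resonance between the vibration of the lobes in their lattice wells and the exchange of power among them. The particle picture of interacting solitons behind this mechanism is well known [8], and so is the reduction method for multi-lobe states [9]. We also use the eigenvalue-curve interpretation of Krein signature [10]. Two difficulties must be overcome. At a phase step of $\pi/2$, the usual restoring force on the relative phases vanishes. In addition, at the high-intensity edge the lobes fill a finite fraction of a lattice cell, so all estimates must be uniform in the saturation.

We use the dimensionless model of [4],

$$
iU_z+U_{xx}+U_{yy}-\frac{E_0}{1+I+|U|^2}\,U=0,\qquad I=I_0\sin^2x\,\sin^2y. \tag{1}
$$

A soliton $U=ue^{-i\mu z}$ is called linearly stable if the spectrum of the linearized equation lies on the imaginary axis. We place the lobes on four lattice sites forming a square of side $\Lambda$, with edges parallel or diagonal to the lattice. The off-site vortex has $\Lambda=\pi$, and the on-site vortex has $\Lambda=\sqrt2\pi$. Let

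$$
\nu=\mu/E_0\in(0,1),\quad \omega=k^2=1-\nu,\quad \ell=\Lambda\sqrt{E_0},\quad g(s)=\frac{s}{1+s}.
$$

We stretch transverse distances by $\sqrt{E_0}$ and use coordinates $\mathbf x=(X,Y)$ whose axes pass through the four sites. We regard $u=a+ib$ as the vector $(a,b)$, so that multiplication by $i$ becomes the rotation $J$ through $\pi/2$. The sites are $p_j=\ell e_j/\sqrt2$, where $e_j=J^j(1,0)$ and $j$ is taken modulo 4. The soliton equation is

$$
F(u)\equiv Au-g(I+|u|^2)u=0,\qquad A=-\Delta+\omega. \tag{2}
$$

Each lobe will be close to the lattice-free fundamental soliton $Q(r)$, which satisfies

$$
AQ=GQ,\qquad G=g(Q^2). \tag{3}
$$

By [11], Eq. (3) has a positive, radially decreasing, exponentially decaying solution that minimizes $\int|\nabla Q|^2$ among nonzero functions with $\int[\nu Q^2-\ln(1+Q^2)]=0$. We take this solution. Its power is $P=\int Q^2$, and we show below that $P_\omega=dP/d\omega>0$. Its radius $R$ is defined by $Q(R)^2=\omega/8$, and its tail amplitude $\alpha$ by $Q\sim\alpha\mathsf K_0(kr)$. Here $\mathsf K_n$ and $\mathsf I_n$ denote modified Bessel functions. The interaction between adjacent lobes and the pinning by the lattice are measured by

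$$
t=2\pi k\alpha^2\mathsf K_1(k\ell),\qquad
\beta=\frac1{E_0}\int G\,\cos\frac{2X}{\sqrt{E_0}}\,\cos^2\frac{Y}{\sqrt{E_0}}\;dX\,dY. \tag{4}
$$

The critical lattice intensity is

$$
\boxed{\;I_c=\frac{4t}{\beta}\sqrt{\frac{P}{P_\omega}}\;} \tag{5}
$$

To state the result precisely, let $D=\ell-2R$ be the gap between adjacent lobes, and let $\tau=e^{-kD}$. We fix $d>0$ and assume

$$
E_0\ge d,\qquad \omega\ge d,\qquad D\ge d\ell,\qquad \beta\ge d\ell^{-2}. \tag{6}
$$

These conditions are verified for high voltages at the end of the paper. Let

$$
W_\xi=\sum_jQ_je_j,\qquad Q_j=Q(r_j),\qquad r_j=|\mathbf x-p_j-\xi e_j|. \tag{7}
$$

We call $u$ symmetric if $u(J\mathbf x)=Ju(\mathbf x)$, $a$ is even in $Y$, and $b$ is odd in $Y$. A *four-lobe vortex* is a symmetric solution of (2) with $\|u-W_0\|_{H^1}\le\ell^{-C_0}$.

Our main result is the following. *There are constants $C_0$ and $\ell_0$, depending only on $d$, such that the statements below hold under (6) whenever $\ell\ge\ell_0$ and $0\le I_0\le\ell^{-2C_0}$. Put $\rho=\tau^{1/25}$.*

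*(a) One has $\ell^{-C_0}\tau\le I_c\le\ell^{C_0}\tau$. A four-lobe vortex of charge one exists for every $I_0\ge\tau^{4/3}$, and hence on both sides of $I_c$.*

*(b) If $I_0\ge(1+\rho)I_c$, every four-lobe vortex is linearly stable.*

*(c) If $I_0\le(1-\rho)I_c$, every four-lobe vortex has an oscillatory instability. If also $I_0\ge\tau^{4/3}$, it has disturbances proportional to $e^{\sigma z}$ with*

$$
\sigma=E_0\sqrt{\beta/P}\,\Big(\pm\sqrt{I_c-I_0}\pm i\sqrt{I_c+I_0}\Big), \tag{8}
$$

*up to a relative error bounded by a constant times $\rho$.*

In the proof, $f\lesssim h$ and $f=O(h)$ mean $|f|\le C\ell^Ch$, where $C$ depends only on $d$. Such factors are harmless, because $\tau$ is exponentially small in $\ell$ and $C_0$ is chosen last. The $L^2$ product is $\langle\cdot,\cdot\rangle$. The norm of $H^1$ is $\|v\|_1=\langle Av,v\rangle^{1/2}$, and $\|\cdot\|_{-1}$ is the dual norm.

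We begin with the shape of one lobe. By (3), the quantity $Q'^2+\nu Q^2-\ln(1+Q^2)$ decreases to zero as $r$ increases, so

$$
Q'^2\ge\ln(1+Q^2)-\nu Q^2. \tag{9}
$$

At the maximum we have $G(0)\ge\omega$, so $Q(0)^2>\omega$. The bound $-\Delta Q\le Q(0)$ gives $|Q'|\le rQ(0)/2$. Hence $Q(1)\ge3Q(0)/4$ and $R>1$.

For $r\ge R$, comparison gives $Q\le e^{-k(r-R)/2}$. Writing $Q=q(r)\mathsf K_0(kr)$, we find $r\mathsf K_0^2q'=\int_r^\infty s\mathsf K_0GQ\,ds$, so that $0\le q'/q\le CQ^2$. Thus $\alpha\mathsf K_0(kR)$ lies between two positive constants, and

$$
Q=\alpha\mathsf K_0(kr)\big[1+O(e^{-2k(r-R)})\big],\qquad r\ge R, \tag{10}
$$

with the corresponding formula for $Q'$.

In the disc $B=\{r<R\}$ we have

$$
1\lesssim Q\lesssim1,\qquad r\lesssim|Q'|\lesssim r. \tag{11}
$$

Indeed, $\Delta Q\le1/2$ gives $r|Q'(r)|\le R|Q'(R)|+R^2/4$. This bounds $Q(1)$, and hence $Q(0)$. For the lower bound on $|Q'|$, note that $r|Q'|=\int_0^r(G-\omega)Qs\,ds$ first increases and then decreases. It therefore suffices to check the two ends. At $r=R$ the bound follows from (9). At $r=0$, Eq. (9) with $s=Q(0)^2$ gives $G(0)-\omega\ge s^{-1}\ln(1+s)-(1+s)^{-1}\gtrsim1$.

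By (11), the part of $B$ where $|G-c|\le s$ has area $O(s)$, for any constant $c$. Hölder's inequality and the embedding $H^1\subset L^4$ then give

$$
\|v\|_1\lesssim1,\quad\|v\|_{L^2(B)}\gtrsim1\quad\Longrightarrow\quad\int_B|v|\,|G-c|\gtrsim1. \tag{12}
$$

Next we need the spectra of the single-lobe operators $L_-=A-G$ and $L_+=L_--2G(1-G)$. They satisfy $L_-Q=0$, $L_+\nabla Q=0$, and

$$
L_+Q=-2G(1-G)Q,\qquad L_+(rQ')=2(G-\omega)Q. \tag{13}
$$

Since $Q$ is a minimizer under one constraint, $L_+$ has at most one negative eigenvalue. By (13) it has exactly one, of size $\gtrsim1$. We claim that, apart from this eigenvalue and the three zero modes, the spectra of $L_\pm$ are positive and $\gtrsim1$.

Both potentials are bounded, and they exceed $\omega/2$ outside $B$. So it is enough to bound the quadratic forms below by $\|v\|^2_{L^2(B)}$ on subspaces of the right codimension. The form of $L_-$ is $\int Q^2|\nabla(v/Q)|^2$, and the bound follows from (11) and the Poincaré inequality on $B$. On functions with radial part $Q'\psi$ and angular number $n\ge1$, the form of $L_+$ is $\int Q'^2[\psi'^2+(n^2-1)\psi^2/r^2]$. The bound is immediate for $n\ge2$. For $n=1$ it follows from (11) and the Poincaré inequality on a four-dimensional ball.

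For radial functions we use a quantitative form of the oscillation argument in [12]. Suppose that the second radial eigenvalue $\lambda\ge0$ of $L_+$ lies below $\omega/4$. Its normalized eigenfunction $v$ then satisfies the hypotheses of (12). It changes sign exactly once, say where $G=c$. For $\psi=c(1-c)rQ'+(c-\omega)Q$, Eq. (13) gives

$$
L_+\psi=2Q(G-c)\big[\nu cG+\omega(1-c)(1-G)\big].
$$

The bracket is $\gtrsim1$, and $vL_+\psi$ has one sign. Hence $\lambda|\langle v,\psi\rangle|\gtrsim1$ by (12). This proves the claim.

The soliton therefore continues smoothly in $\omega$. Put $w=L_+^{-1}Q=-\partial_\omega Q$ and $N=-\langle w,Q\rangle=P_\omega/2$. We now prove the Vakhitov–Kolokolov inequality in the uniform form

$$
N>0,\qquad 1\lesssim N\lesssim1. \tag{14}
$$

We first show that $w(0)<0$. Let $Z$ be the radial Green function of $L_+$ with source at the origin. It is positive near $r=0$. It is negative somewhere, because $\int ZL_+Q=Q(0)>0$. If it had two zeros, its restrictions to the annulus between them and to the exterior would span a plane on which the form of $L_+$ vanishes. This is impossible, since the second radial eigenvalue is positive. So $Z$ has a single zero $r_*$.

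Green's identity for $Z$ and $-rQ'$ on $r>r_*$ gives $\int_{r>r_*}Z(\omega-G)Q>0$, which forces $G(r_*)>\omega$. Now $\int ZQ(G-\omega)=0$ by (13), while $\int ZQ[G-G(r_*)]>0$. Hence $w(0)=\int ZQ<0$.

Each component of $\{w<0\}$ supplies a negative direction of $L_+$, so there is only one component. It has the form $\{G>c\}$ with $0\le c<1$. Let $M_n=\int wQG^n$. Pairing (13) with $w$ gives $M_1-M_2=M_1-\omega M_0=-P/2$. Therefore

$$
\omega(1-c)N-\tfrac12cP=cM_1-M_2=\int|w|\,QG\,|G-c|\gtrsim1.
$$

Here (12) applies because $\|w\|_{H^2}\lesssim1$, and because testing $L_+w=Q$ against a fixed bump in $B$ gives $\|w\|_{L^2(B)}\gtrsim1$. This proves (14). Together with (6) and (10), it also gives $\tau\lesssim t\lesssim\tau$ and the bounds on $I_c$ in (a).

Now we put four lobes together, with $|\xi|\le1$. Let $k'=k-1/\ell$ and $m_j=\exp[-k'(r_j-R)_+]$. The functions $Q_j$, $r_jQ_j$ and the derivatives of $Q_j$ are $O(m_j)$. Since $\int\mathsf K_0(kr)e^{k'r}\lesssim1$, we have $A^{-1}m_j\lesssim m_j$. The equation for $w$ then gives $w_j\equiv w(r_j)=O(m_j)$. By the triangle inequality,

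$$
m_jm_{j+1}=O(\tau),\qquad m_jm_{j+2}=O(\tau^{\sqrt2}) \tag{15}
$$

in every $L^p$ norm. In the same way, the operator $m_jA^{-1}m_l$ has norm $O(\tau)$ for $j\ne l$. For adjacent lobes, with $G_j=G(r_j)$,

$$
\int G_jQ_j\nabla Q_l=t\,\frac{p_l-p_j}{\ell}+O(\tau^2+|\xi|\tau). \tag{16}
$$

To see this, note that the region $r_j>\ell/2$ contributes $O(\tau^2)$. In the remaining disc, (10) lets us replace $Q_l$ by $\alpha\mathsf K_0(kr_l)$. The mean of its gradient over a circle $r_j=r$ is $\mathsf I_0(kr)$ times the central value. Finally, $\int_{r<\ell/2}GQ\,\mathsf I_0(kr)=2\pi\alpha[1+O(\tau)]$ by Green's identity.

We use the abbreviations

$$
K=\beta I_0,\quad K_c=\beta I_c,\quad\varepsilon=I_0+\tau,\quad\delta=I_0+\tau^{1/\sqrt2},\quad\eta=\sqrt{I_0}+\tau^{1/13}+|\xi|.
$$

The derivative of $F$ at $u$ is the self-adjoint operator

$$
Hv=\mathcal Lv-2g'(I+|u|^2)(u\cdot v)u,\qquad\mathcal L=A-g(I+|u|^2). \tag{17}
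$$

If $u=W_\xi+O(\varepsilon)$ uniformly, then $H=A-\sum_jV_j$ up to a potential of size $O(\varepsilon)$. Here $V_j=G_j+2G_j(1-G_j)e_je_j^T$ is a nonnegative diagonal matrix of size $O(m_j^2)$.

The nonzero spectrum of $\sum_jA^{-1/2}V_jA^{-1/2}$ equals that of the block operator $(V_j^{1/2}A^{-1}V_l^{1/2})_{j,l}$, whose off-diagonal blocks are $O(\tau)$. Hence, relative to the $H^1$ product, the form of $H$ has the spectrum of four separate lobes up to $O(\varepsilon)$. There are four negative eigenvalues of size $\gtrsim1$ and twelve eigenvalues of size $O(\varepsilon)$. The rest of the spectrum is positive and $\gtrsim1$.

Suppose that $\mathcal K$ is a twelve-dimensional space on which $\|Hv\|_{-1}\lesssim\delta\|v\|_1$. Let $H_\perp$ be the restriction of the form to the $H^1$-orthogonal complement of $\mathcal K$. Then $H$ differs from $0\oplus H_\perp$ by $O(\delta)$. So *$H_\perp$ has an inverse of norm $O(1)$ and exactly four negative directions.*

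To construct the vortex, take $\mathcal K$ to be the span of the twelve single-lobe zero modes. Its symmetric part is spanned by $\Psi=\partial_\xi W_\xi$. We have $\|F(W_\xi)\|_{L^2}\lesssim\varepsilon$, and the nonlinearity has bounded second derivatives. The contraction principle gives a symmetric $\phi(\xi)$, orthogonal to $\Psi$ in $H^1$, for which $F(W_\xi+\phi)$ is a multiple of $A\Psi$. It is continuous in $\xi$, is unique in a ball of radius $\gtrsim1$, and obeys $\|\phi\|_1\lesssim\varepsilon$.

Since $H\Psi=O(\varepsilon)$, we have

$$
\langle F(W_\xi+\phi),\Psi\rangle=-4\langle F(W_\xi),e_0\partial_XQ_0\rangle+O(\varepsilon^2).
$$

In the last product, dropping $Q_2$ costs $O(\tau^{\sqrt2})$. The lobes $Q_1$ and $Q_3$ enter only through $(Q_1-Q_3)^2$, so dropping them costs $O(\tau^2)$. What remains is $-2\int G_0\partial_XI+O(I_0^2)$. Expanding in $\xi$ and using (4), we obtain

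$$
\langle F(W_\xi+\phi),\Psi\rangle=4K\xi+O(I_0\xi^2+\varepsilon^2+\tau^{\sqrt2}). \tag{18}
$$

For $I_0\ge\tau^{4/3}$ this expression has a zero with $|\xi|\lesssim I_0+\tau^{1/13}$, because $\sqrt2-4/3>1/13$. That zero gives a four-lobe vortex.

Conversely, let $u$ be any four-lobe vortex. The function $\langle A(u-W_\xi),\Psi\rangle$ of $\xi$ has a zero with $|\xi|\lesssim\ell^{-C_0}$. Hence $u=W_\xi+\phi(\xi)$, and (18) vanishes there. Equation (2) also gives $\|\phi\|_{H^2}\lesssim\varepsilon$. Thus we always have $\eta\lesssim\ell^{-C_0}$, and we have $\eta\lesssim\tau^{1/13}$ when $\tau^{4/3}\le I_0\le2I_c$.

The block argument also applies to $\mathcal L$. It shows that $\mathcal L$ has only four eigenvalues below a positive gap, with eigenfunctions close to the span of the $Q_j$. Only one of these is odd in $X$. Since $a$ is odd in $X$ and $\mathcal La=0$, the function $a$ is the ground state on the half-plane $X>0$. So $a$ has the sign of $X$, and $b$ has the sign of $Y$. The charge is therefore one, which completes (a).

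For the stability analysis we need the pointwise bound

$$
|a|\lesssim m_0+\tau(m_1+m_3),\qquad X>0. \tag{19}
$$

Let $R'=R+k^{-1}\ln\ell$, and let $a_*$ be the maximum of $|a|$ on $r_1\le R'$. Outside the discs $r_j\le R'$ we have $|u|\le C/\ell$, so the potential of $\mathcal L$ exceeds $k'^2$ and each $m_j$ is a supersolution. Since $a=0$ on $X=0$, the maximum principle gives $|a|\lesssim m_0+a_*(m_1+m_3)$ for $X>0$.

To bound $a_*$, let $\chi(r_1)$ fall from 1 to 0 over a unit interval starting at $R'+n\ln\ell$. The function $\chi a$ is odd in $X$, and hence orthogonal to $Q_1$. With $L_-$ centered on lobe 1,

$$
L_-(\chi a)=-[\Delta,\chi]a+\big[g(I+|u|^2)-G_1\big]\chi a.
$$

The spectral gap of $L_-$ and interior gradient estimates give $a_*\lesssim\ell^n\tau+(\varepsilon+\ell^{-k'n})a_*$. The implied factor is independent of $n$ for large $\ell$. A large fixed $n$ gives $a_*\lesssim\tau$, which proves (19).

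How does the vortex respond when its lobes are displaced or their phases are changed? We define exact lobes $u_j=u\cdot e_j$ for $\mathbf x\cdot e_j>0$, and $u_j=0$ elsewhere. They belong to $H^1$, and $u=\sum_ju_je_j$. From $u=W_\xi+\phi$, (15) and (19),

$$
\|u_j-Q_j\|_1\lesssim\delta,\qquad\int|u_j|m_{j\pm1}\lesssim\tau,\qquad\int|u_j|m_{j+2}\lesssim\tau^{\sqrt2}. \tag{20}
$$

The phase modes and displacement modes are

$$
\Theta_j=u_je_{j+1},\qquad\Xi_j(\mathbf y)=-(\mathbf y\cdot\nabla Q_j)e_j,\qquad\mathbf y\in\mathbb R^2.
$$

From now on $\mathcal K$ is their span. The phase modes obey two exact relations:

$$
H\sum_j\Theta_j=HJu=0,\qquad\langle H\Theta,\Theta\rangle\le0\quad\text{for all }\Theta=\sum_j\theta_j\Theta_j. \tag{21}
$$

The first is gauge invariance. For the second, note that $\langle\mathcal L\Theta_j,\Theta_l\rangle=0$ for all $j$ and $l$. Indeed, $u_j$ solves $\mathcal Lu_j=0$ on its half-plane and vanishes on the boundary, opposite modes have disjoint supports, and adjacent modes are perpendicular. The remaining term in (17) is nonpositive. In addition, (20) gives $\langle H\Theta_j,\Theta_l\rangle=O(\tau^2)$, since $\int a^2b^2\lesssim\tau^2$ by (19).

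For the other matrix elements we use

$$
H\Xi_l=-\sum_{j\ne l}V_j\Xi_l+O(\varepsilon m_l).
$$

Let $\mathbf n_l=(p_{l+1}-p_l)/\ell$. In the product with $\Theta_{l\pm1}$, the term $V_{l\pm1}$ is evaluated by (16), and the other terms are $O(\varepsilon\tau)$ by (20). Up to $O(\eta\tau)$, the products of $H\Xi_l(\mathbf y)$ with $\Theta_{l+1}$, $\Theta_{l-1}$ and $\Theta_{l+2}$ are $t\,\mathbf y\cdot\mathbf n_l$, $t\,\mathbf y\cdot\mathbf n_{l-1}$ and $0$. The product with $\Theta_l$ then follows from (21). Thus

$$
\begin{aligned}
&\langle H\Theta,\Xi_l(\mathbf y)\rangle=\mathbf y\cdot(\Gamma\theta)_l+O(\eta\tau|\theta||\mathbf y|),\\
&(\Gamma\theta)_l=t\big[\mathbf n_l(\theta_{l+1}-\theta_l)-\mathbf n_{l-1}(\theta_l-\theta_{l-1})\big].
\end{aligned} \tag{22}
$$

Since the $V_j$ are diagonal, $\langle H\Xi_j,\Xi_l\rangle$ is $O(\varepsilon\tau)$ for adjacent lobes. It is $O(\tau^{\sqrt2})$ for opposite lobes. To find the diagonal term, write $\partial_{\mathbf y}=\mathbf y\cdot\nabla$. We have $\sum_l\Xi_l(\mathbf y)=\partial_{\mathbf y}\phi-\partial_{\mathbf y}u$, and differentiating (2) gives $H\partial_{\mathbf y}u=g'(I+|u|^2)(\partial_{\mathbf y}I)u$. For unit vectors $\mathbf y,\mathbf y'$, therefore,

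$$
\sum_l\langle H\Xi_j(\mathbf y'),\Xi_l(\mathbf y)\rangle=-\tfrac12\int G_j\,\partial_{\mathbf y}\partial_{\mathbf y'}I+O(\varepsilon^2).
$$

The fourfold symmetry of the lattice about a site now gives

$$
\langle H\Xi_j(\mathbf y'),\Xi_l(\mathbf y)\rangle=K\delta_{jl}\,\mathbf y\cdot\mathbf y'+O(\eta\varepsilon). \tag{23}
$$

We can now reduce the linear stability problem. Allow complex vector fields and put $\Sigma=-iJ$, which is Hermitian. A disturbance $ve^{\sigma z}$ with $\sigma=-iE_0\Omega$ satisfies

$$
T(\Omega)v\equiv(H-\Omega\Sigma)v=0.
$$

The operator $\Sigma H$ differs from the self-adjoint operator $\Sigma[A-g(I)]$ by a decaying potential. Its nonreal spectrum therefore consists of eigenvalues, and stability means that there are none.

For $|\Omega|\lesssim\sqrt\varepsilon$, the form $T(\Omega)$ is invertible on the complement of $\mathcal K$. Eliminating that complement leaves a $12\times12$ Schur complement $S(\Omega)$. It is analytic in $\Omega$, Hermitian for real $\Omega$, and singular exactly at the eigenvalues.

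Each basis vector $v$ of $\mathcal K$ has a partner $v^\sharp$ with $\|Hv^\sharp-\Sigma v\|_{-1}\lesssim\delta$. Since $L_+w=Q$ and $L_-(\mathbf xQ)=-2\nabla Q$, we may take

$$
\Theta_j^\sharp=iw_je_j,\qquad\Xi_j(\mathbf y)^\sharp=-\tfrac i2\,\mathbf y\cdot(\mathbf x-p_j-\xi e_j)\,Q_je_{j+1}.
$$

In particular, $\langle\Sigma v,v'\rangle=O(\delta)$ for basis vectors $v,v'$. The entries of $S$ are thus

$$
\langle Hv,v'\rangle-\Omega^2\langle v^\sharp,\Sigma v'\rangle+O(\delta^2+|\Omega|\delta+|\Omega|^3),
$$

and the error is $O(\eta\varepsilon)$. Up to $O(\delta)$, the matrix $\langle v^\sharp,\Sigma v'\rangle$ is diagonal, with entries $-N$ for phases and $P/4$ for displacements.

The rotation $v\mapsto Jv(J^{-1}\mathbf x)$ commutes with $T$ and splits the problem into four sectors $n=0,1,2,3$. Sector $n$ contains the phase vector $\theta_j=i^{nj}/2$ and two displacement vectors. It also contains $\Phi=\sum_j\theta_jQ_je_j$, for which $-\langle H\Phi,\Phi\rangle\gtrsim1$. Hence each sector has exactly one negative direction of $H_\perp$.

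Adjacent edges of the square are perpendicular, so $b_n=|\Gamma\theta|$ satisfies $b_n^2=8t^2\sin^2(n\pi/4)$. Choosing one displacement vector along $\Gamma\theta$ when $n\neq0$, we arrive at

$$
S_n(\Omega)=\begin{pmatrix}N\Omega^2&b_n&0\\ b_n&K-\frac P4\Omega^2&0\\0&0&K-\frac P4\Omega^2\end{pmatrix}+O(\eta\varepsilon). \tag{24}
$$

The coupling is strongest for $n=2$, and definition (5) says precisely that $b_2^2=NK_c^2/P$.

The instability below $I_c$ follows from (24). In this case $\varepsilon\lesssim K_c$. Put $\kappa=I_0/I_c$ and $P\Omega^2=4K_cs$. For $|s|\le1$,

$$
\det S_2=\frac{4NK_c^3}{P}\Big\{(\kappa-s)\big[s(\kappa-s)-\tfrac14\big]+O(\eta)\Big\}.
$$

The cubic has the nonreal roots $s_\pm=\frac12(\kappa\pm i\sqrt{1-\kappa^2})$. They are at least $\sqrt\rho$ apart, and at distance $1/2$ from both $0$ and $\kappa$.

On circles of radius $\rho$ about $s_\pm$, the modulus of the cubic is at least a constant times $\rho^{3/2}=\tau^{3/50}$. If $I_0\ge\tau^{4/3}$, this exceeds the error $O(\tau^{1/13})$. Rouché's theorem, applied on each branch of $\sqrt s$, gives eigenvalues with $|s-s_\pm|<\rho$. Taking square roots yields (8). If $I_0<\tau^{4/3}$, then $\kappa$ is small, and circles of radius $1/10$ suffice. In both cases $s$ is nonreal, so the instability is oscillatory. This proves (c).

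Stability above $I_c$ is more delicate. Eigenvalues of every size must be excluded, and for $K\gg K_c$ the error in (24) can exceed the terms that determine the phase frequencies. We use a counting argument instead.

Let $I_0\ge(1+\rho)I_c$, so that $\varepsilon\lesssim K$, and put $\Omega_*=\sqrt{2K/P}$. In a fixed sector, let $\lambda_1\le\lambda_2\le\lambda_3$ be the lowest min–max values of $T(\Omega)$ in $L^2$, for real $|\Omega|\le\Omega_*$. The essential spectrum is positive there. We claim that

$$
\lambda_1(\Omega)<0<\lambda_3(\Omega),\qquad\lambda_2(\pm\Omega_*)>0,\qquad\lambda_2(0)\le0. \tag{25}
$$

The inertia of $T$ is the sum of the inertia of $S_n$ and that of the complement, which has one negative direction and no kernel. The displacement block of (24) is positive for $|\Omega|\le\Omega_*$. This proves the first statement.

At $\pm\Omega_*$, the upper $2\times2$ block of the explicit matrix in (24) has determinant at least $N(K^2-K_c^2)/P$. That matrix is therefore positive, with least eigenvalue $\gtrsim K-K_c$. For $I_0\ge2I_c$ this exceeds the error because $\eta\lesssim\ell^{-C_0}$. For $I_0\le2I_c$ it does so because $\eta\lesssim\tau^{1/13}\ll\rho$. This proves the second statement.

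For $n=0$, the third statement follows from $HJu=0$. For $n\ne0$, take the trial function

$$
v=\Theta-K^{-1}\sum_l\Xi_l\big((\Gamma\theta)_l\big).
$$

By (21), its phase part contributes a nonpositive amount, with no error term. By (22) and (23), the other parts contribute $-(b_n^2/K)[1+O(\eta)]$. Hence $\langle Hv,v\rangle\le-b_n^2/(2K)$.

Next, $\langle H\Theta_j,Q_le_l\rangle=O(\tau)$, by (20) for $j\ne l$ and then by (21) for $j=l$. The displacement part of $v$ contributes $O(\varepsilon b_n/K)=O(\tau)$ to $\langle Hv,\Phi\rangle$. Thus $\langle Hv,\Phi\rangle=O(\tau)$. Since $b_n\gtrsim\tau$ and $K\lesssim\ell^{-2C_0}$, the form of $H$ is negative definite on the span of $v$ and $\Phi$. This completes (25).

Suppose now that the sector contains an eigenvector $v$ with nonreal $\Omega$. Then $\langle\Sigma v,v\rangle=\langle Hv,v\rangle=0$. Moreover, $v$ is orthogonal in both forms to all eigenvectors and generalized eigenvectors of $\Sigma H$ with real eigenvalues. By (25), $\lambda_2$ is a simple analytic eigenvalue near each of its zeros. At such a zero, $\lambda_2'=-\langle\Sigma\psi,\psi\rangle$, where $\psi$ is the normalized null vector. There are two cases.

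If $\lambda_2(\Omega_0)<0$ for some $\Omega_0$, let $\Omega_1<\Omega_0<\Omega_2$ be the nearest zeros, with null vectors $v_1$ and $v_2$. These are orthogonal in both forms, and

$$
\langle T(\Omega_0)v_j,v_j\rangle=-(\Omega_j-\Omega_0)\lambda_2'(\Omega_j)\le0,\qquad j=1,2.
$$

Otherwise $\lambda_2$ attains its minimum value zero at $\Omega_0=0$. Let $v_1$ be the null vector there. Since $\lambda_2'(0)=0$, the equation $Hv_2=\Sigma v_1$ has a solution. Second-order perturbation theory gives $\langle Hv_2,v_2\rangle=-\lambda_2''(0)/2\le0$.

In either case $T(\Omega_0)$ is nonpositive on the three-dimensional span of $v_1$, $v_2$ and $v$. This contradicts $\lambda_3>0$, and (b) is proved.

What stability region does Eq. (5) give as the voltage and the vortex intensity are varied? To answer this we need the lobe radius. It is bounded when $\nu$ stays in a compact subset of $(0,1)$, and

$$
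R\sqrt\nu\to\zeta\quad\text{as }\nu\to0, \tag{26}
$$

where $\zeta\approx2.405$ is the first zero of the Bessel function of order zero.

For the upper bound, choose $q_*$ with $g(q_*^2)>\omega$ and $\nu q_*^2<\ln(1+q_*^2)$. Any $q_*^2$ slightly above $\omega/\nu$ qualifies. Sturm comparison on the disc $\{Q>q_*\}$, and (9) outside it, give

$$
R\le\frac{\zeta}{\sqrt{g(q_*^2)-\omega}}+\int_{\sqrt{\omega/8}}^{q_*}\frac{dq}{\sqrt{\ln(1+q^2)-\nu q^2}}.
$$

This proves local boundedness. For small $\nu$, take $q_*^2=\nu^{-1}\sqrt{\ln(1/\nu)}$. The first term is then asymptotic to $\zeta/\sqrt\nu$, and the second is at most $C\nu^{-1/2}[\ln(1/\nu)]^{-1/4}$.

For the lower bound, we use $\int|\nabla Q|^2+\int G=\nu P$. It shows that $\min(Q,Q(R))$ has $L^2$ norm at most $\sqrt{2\nu P}$. The Dirichlet eigenvalue inequality on $B$, applied to $Q-Q(R)$, then gives $\zeta(1-\sqrt{2\nu})\le R\sqrt\nu$. This proves (26).

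Now fix $\Lambda$, a number $\mu_0>(2\zeta/\pi)^2\approx2.34$ and a small $\omega_0>0$. Let $E_0\to\infty$ with

$$
\mu_0\le\mu\le(1-\omega_0)E_0. \tag{27}
$$

By (26), $R/\sqrt{E_0}=\zeta/\sqrt\mu+o(1)$ uniformly. Hence $R\le(\pi/2-2c)\sqrt{E_0}$ for some $c>0$, which gives the condition on $D$ in (6).

For the condition on $\beta$, write $4K=\int G'\,\partial_rI$ in polar coordinates about a site. In the disc $r\le(\pi/2-c)\sqrt{E_0}$ we have $-\partial_rI\ge c'I_0r/E_0$ with $c'>0$, and $\int r|G'|$ is bounded below. Outside this disc, $G'$ is exponentially small. So $\beta E_0$ is bounded below by a positive constant.

Thus (6) holds throughout (27), and (a) gives, uniformly,

$$
\frac{\ln I_c}{\sqrt{E_0}}=-\sqrt{1-\frac{\mu}{E_0}}\,\Big(\Lambda-\frac{2\zeta}{\sqrt\mu}\Big)+o(1). \tag{28}
$$

These formulas have several consequences. First, they give both edges of the stability window. Take the off-site vortex with $I_0=e^{-\gamma\sqrt{E_0}}$ and $0<\gamma<\pi$. Within (27), it is stable for

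$$
\Big(\frac{2\zeta}{\pi-\gamma}\Big)^2<\mu<\Big(1-\frac{\gamma^2}{\pi^2}\Big)E_0 \tag{29}
$$

and unstable outside, with each endpoint accurate up to a factor $1+o(1)$. Here $\mu_0$ and $\omega_0$ are chosen so that (27) contains both endpoints in its interior. By (a), the vortex still exists on an interval beyond each edge, and by (c) its instability there is oscillatory. This agrees with the pattern computed in [4]. The peak intensity $I_p=Q(0)^2+o(1)$ stays bounded at the right edge. At the left edge, (9) gives $Q(0)^2\ge(E_0/\mu)\ln(E_0/\mu)$, so the medium is strongly saturated.

Second, let $I_{0,c}$ be the infimum of the lattice intensities that support a stable four-lobe vortex in the range (27). Minimizing (28) over $\mu$ gives

$$
\ln I_{0,c}=-[\Lambda+o(1)]\sqrt{E_0}. \tag{30}
$$

So, to leading order, the on-site vortex needs half the voltage of the off-site vortex to be stabilized by a given weak lattice.

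Third, at fixed $\omega$ we have $\beta E_0\to\int G$. The off-site boundary is then, with its prefactor,

$$
I_c\sim\frac{4\sqrt2\,\pi\,\omega^{1/4}\alpha^2}{\int G}\sqrt{\frac{P}{P_\omega}}\;E_0^{3/4}\,e^{-\pi\sqrt{\omega E_0}}. \tag{31}
$$

Finally, (6) also holds for large $\Lambda$ at any fixed $E_0$ and $\mu$ for which $\beta>0$. At such parameters, every sufficiently weak lattice with $I_0>0$ supports stable vortices, provided their lobes are far enough apart.

To summarize, we have obtained the stability boundary of off-site and on-site vortices in a weak photorefractive lattice, with a proof on both sides of it. The boundary is given by (5), the unstable eigenvalues by (8), and the threshold lattice intensity by (30). These results concern linear stability and are asymptotic in $\ell$. They do not certify the numerical values found at $E_0=8$ and $10$, and they do not cover merged ring vortices or the delocalized vortices near the band edge.

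---

[1] W. J. Firth and D. V. Skryabin, Phys. Rev. Lett. **79**, 2450 (1997).

[2] B. A. Malomed and P. G. Kevrekidis, Phys. Rev. E **64**, 026601 (2001); J. Yang and Z. H. Musslimani, Opt. Lett. **28**, 2094 (2003); B. B. Baizakov, B. A. Malomed and M. Salerno, Europhys. Lett. **63**, 642 (2003).

[3] D. N. Neshev et al., Phys. Rev. Lett. **92**, 123903 (2004); J. W. Fleischer et al., Phys. Rev. Lett. **92**, 123904 (2004).

[4] J. Yang, "Stability of vortex solitons in a photorefractive optical lattice," arXiv:nlin/0310024.

[5] J. Wang and J. Yang, "Families of vortex solitons in periodic media," arXiv:0802.0285; T. Dohnal and D. Pelinovsky, Phys. Rev. E **85**, 026605 (2012).

[6] D. E. Pelinovsky, P. G. Kevrekidis and D. J. Frantzeskakis, Physica D **212**, 20 (2005); arXiv:nlin/0411016.

[7] K. J. H. Law et al., "Geometric stabilization of extended S=2 vortices in two-dimensional photonic lattices," arXiv:0909.4820; P. G. Kevrekidis, arXiv:1302.6282.

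[8] K. A. Gorshkov and L. A. Ostrovsky, Physica D **3**, 428 (1981); B. A. Malomed, Phys. Rev. E **58**, 7928 (1998); A. S. Desyatnikov and Yu. S. Kivshar, Phys. Rev. Lett. **88**, 053901 (2002). For pinned interacting pulses in one-dimensional lattices, see T. Kapitula, P. G. Kevrekidis and B. A. Malomed, Phys. Rev. E **63**, 036604 (2001).

[9] A. Floer and A. Weinstein, J. Funct. Anal. **69**, 397 (1986); Y.-G. Oh, Commun. Math. Phys. **131**, 223 (1990); B. Sandstede, Trans. Amer. Math. Soc. **350**, 429 (1998).

[10] R. Kollár and P. D. Miller, SIAM Rev. **56**, 73 (2014).

[11] H. Berestycki, T. Gallouët and O. Kavian, C. R. Acad. Sci. Paris Sér. I **297**, 307 (1983).

[12] S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, SIAM J. Math. Anal. **39**, 1070 (2007).
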